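# Linear relations that preserve average sizes of kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the patterns of linear relations which, for every choice of unit coefficients, preserve the average sizes of kernels of generic rectangular, antisymmetric, or symmetric matrices. The matrices may satisfy arbitrary support constraints, and the supports of the relations may overlap. The classification contains the preservation theorem of Carnevale and Rossmann, proves its converse, and extends the Reflexive Graph Modelling Theorem of Rossmann and Voll. We also compute the class counting zeta functions of free class-4-nilpotent groups of every rank.

## 1 Introduction

### 1.1 Motivation: rigidity of ask zeta functions

Let $\mathfrak O$ be a compact discrete valuation ring with maximal ideal $\mathfrak P$, valuation $\nu$, and residue field $\mathfrak K$ of size $q$. For a submodule $M\subset \mathrm M_{d\times e}(\mathfrak O)$, let $M_n$ be its reduction modulo $\mathfrak P^n$. Rossmann [R] introduced the **ask zeta function**
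$$\mathsf Z_M(T)=\sum_{n\ge0}\operatorname{ask}(M_n)T^n,\qquad \operatorname{ask}(M_n)=\frac1{|M_n|}\sum_{m\in M_n}|\operatorname{Ker}(m)|.$$
Passing to a submodule usually changes this function. Two theorems describe large families of exceptions.

- Carnevale and Rossmann [CR, §1.4] colour some cells of a $d\times e$ grid and impose one relation with unit coefficients per colour. If no non-empty subgrid $I\times J$ is a union of colour classes, then the ask zeta function of $\mathrm M_{d\times e}(\mathfrak O)$ is preserved. The same holds when the grid is the top right block of the alternating or symmetric matrices, and after embedding into larger modules. In [CR, §7], they give sufficient conditions for further colourings of these modules.
- The Reflexive Graph Modelling Theorem of Rossmann and Voll [RV2] concerns generic square matrices $[t_{ij}]$ whose support is symmetric and contains the diagonal. Imposing symmetry or antisymmetry off the diagonal preserves their ask zeta function.

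Two problems are raised in [CR, §1.4]. One is to treat ambient modules defined by support constraints, as in [RV1]. The other is to decide whether the hypothesis on the colouring is necessary. We solve both, and we remove the assumption that different relations involve different entries.

### 1.2 Patterns of relations

**Ambient modules.** Write $[d]=\{1,\dots,d\}$ and let $\mathsf e_{ij}$ denote an elementary matrix. We consider modules $M_E=\bigoplus_{b\in E}\mathfrak O m_b$, with $E\neq\varnothing$, of two types.

- *Rectangular type.* Here $E\subset[d]\times[e]$ and $m_{(i,j)}=\mathsf e_{ij}$.
- *Graph type of sign $\varepsilon=\pm1$.* Here $e=d$ and $E$ is the edge set of a graph on $[d]$, with loops allowed. We put $m_{\{i,j\}}=\mathsf e_{ij}+\varepsilon\mathsf e_{ji}$ for $i<j$, and $m_{\{i,i\}}=\mathsf e_{ii}$.

These are the modules attached to hypergraphs and graphs in [RV1, RV2]. They include $\mathrm M_{d\times e}(\mathfrak O)$, $\operatorname{Alt}_d(\mathfrak O)$, and $\operatorname{Sym}_d(\mathfrak O)$.

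**Patterns.** A **pattern** is a finite family $\mathcal A=(A_c)_{c\in\mathcal C}$ of non-empty subsets of $E$. Given units $u=(u_{cb})$ of $\mathfrak O$, let
$$M_E(\mathcal A,u)=\Bigl\{\sum_{b\in E}t_bm_b\in M_E:\ \sum_{b\in A_c}u_{cb}t_b=0\text{ for all }c\in\mathcal C\Bigr\}.$$
For $C\subset\mathcal C$, let $\operatorname{all}(C)=\bigcup_{c\in C}A_c$. Let $\operatorname{once}(C)$ consist of the elements lying in $A_c$ for exactly one $c\in C$. A set $S$ is **attainable** if $\operatorname{once}(C)\subset S\subset\operatorname{all}(C)$ for some $C$.

If the $A_c$ are disjoint, then $\mathcal A$ is a **partial colouring**, and elements in no $A_c$ are **blank**. In that case, the attainable sets are the unions of colour classes.

**Frames.** Let $a\in\mathbf Z^d$. In rectangular type, a **frame** is a subset $F\subset E$ with at most one cell in each column. Its **cost** is $\sum_{(i,j)\in F}a_i$.

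In graph type, let $\tau=\nu(1+\varepsilon)$. A **frame** is a subset $F\subset E$ each of whose components is a tree or contains exactly one cycle, of odd length. Loops count as cycles of length one. Let $o(F)$ be the number of cycles in $F$ that are not loops. If $\tau=\infty$, then we also require $o(F)=0$. With $\infty\cdot0=0$, the **cost** of $F$ is
$$\tau\, o(F)+\sum_{\{i,j\}\in F}(a_i+a_j).$$

In both types, a frame is **$a$-optimal** if it has the largest possible size and, subject to this, the least cost. An **$a$-cut** is an inclusion-minimal subset of $E$ that meets every $a$-optimal frame. For example, for a loopless graph and $\varepsilon=-1$, the optimal frames are the spanning forests of minimum weight, and the $0$-cuts are the usual minimal edge cuts.

**Definition 1.1.** A subset of $E$ is **critical** if, for some $a\in\mathbf Z^d$, it is a non-empty union of $a$-cuts. A pattern is **admissible** if no critical set is attainable.

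The ring $\mathfrak O$ enters this definition only when $\varepsilon=+1$, and then only through $\nu(2)$.

### 1.3 Results I: the classification

A **padding** is a map $m\mapsto\widetilde m$ from $\mathrm M_{d\times e}(\mathfrak O)$ to some $\mathrm M_{\tilde d\times\tilde e}(\mathfrak O)$ that inserts zero rows and columns in fixed places.

**Theorem A.** *Let $M=M_E$ be of either type and let $\mathcal A$ be a pattern on $E$.*

1. *Suppose that $\mathcal A$ is admissible. Let $M'=M_E(\mathcal A,u)$ for any units $u$. Then, for every padding and every submodule $N\subset\mathrm M_{\tilde d\times\tilde e}(\mathfrak O)$,*
$$\mathsf Z_{\widetilde{M'}+N}(T)=\mathsf Z_{\widetilde M+N}(T).$$
2. *Suppose that $\mathcal A$ is not admissible and that $q\ge\max(3,|E|)$. Then $\mathsf Z_{M_E(\mathcal A,u)}\ne\mathsf Z_M$ for some units $u$.*

Thus, a pattern is admissible if and only if it preserves the ask zeta function for all unit coefficients over all finite unramified extensions of $\mathfrak O$. Some lower bound on $q$ is needed in part 2; see Remark 4.1.

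In the main cases, critical sets can be described without weights. In rectangular type, call $S\subset E$ **cycle-closed** if the following holds: whenever $(i_1,j_1),\dots,(i_k,j_k)\in S$ and the cells $(i_1,j_2),(i_2,j_3),\dots,(i_k,j_1)$ all lie in $E$, these cells all lie in $S$.

**Theorem B.**

1. *In rectangular type, the critical sets are the non-empty cycle-closed sets. For $E=[d]\times[e]$, these are the non-empty subgrids.*
2. *For $\operatorname{Alt}_d(\mathfrak O)$, they are the non-empty edge sets of complete multipartite graphs on subsets of $[d]$.*
3. *For $\operatorname{Sym}_d(\mathfrak O)$, they are the non-empty sets obtained as follows. Take the complete graph, with all loops, on a subset of $[d]$, and delete the edges of some vertex-disjoint subgraphs. At most two of these subgraphs are cliques with all loops. The others are complete bipartite graphs if $q$ is odd, and loopless cliques if $q$ is even.*

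By part 1, Definition 1.1 agrees with admissibility in [CR, §1.3] for partial colourings of a full grid. In this setting, and somewhat beyond it, the converse needs no restriction on $q$. Write $\mathbf 1$ for the coefficients $u_{cb}=1$.

**Corollary C.**

1. *A partial colouring $\mathcal A$ of any $E$ of rectangular type is admissible if and only if $\mathsf Z_{M_E(\mathcal A,\mathbf 1)}=\mathsf Z_{M_E}$.*
2. *Let $M_E$ be $\operatorname{Alt}_{d+e}(\mathfrak O)$ or $\operatorname{Sym}_{d+e}(\mathfrak O)$. Let $\hat{\mathcal A}$ be obtained by placing a partial colouring $\mathcal A$ of $[d]\times[e]$ in the top right block. Then admissibility of $\mathcal A$, admissibility of $\hat{\mathcal A}$, and the identity $\mathsf Z_{M_E(\hat{\mathcal A},\mathbf 1)}=\mathsf Z_{M_E}$ are equivalent.*

Hence, the theorem in [CR, §1.4] is a special case of Theorem A. Moreover, no non-admissible colouring satisfies its conclusion for all coefficients, a possibility left open there.

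Singletons are always critical, so an admissible partial colouring retains at least half of the rank of $M_E$. Overlapping relations can remove much more.

**Corollary D.** *As $\mathcal A$ ranges over the admissible patterns, the least rank of $M_E(\mathcal A,u)$ is $d+e-1$ for $\mathrm M_{d\times e}(\mathfrak O)$, it is $2d-3$ for $\operatorname{Alt}_d(\mathfrak O)$ with $d\ge2$, and it is $2d-1$ for $\operatorname{Sym}_d(\mathfrak O)$.*

### 1.4 Examples

**Example 1.2 (Reflexive graphs).** Let $E\subset[d]\times[d]$ be symmetric and contain the diagonal. Take the pairs $\{(i,j),(j,i)\}\subset E$ with $i\ne j$ as colour classes. A cycle-closed set containing such a pair also contains the blank cell $(i,i)$, so this colouring is admissible. The relations $t_{ij}=u_{ij}t_{ji}$ ($i<j$) therefore preserve the ask zeta function for arbitrary units $u_{ij}$, in every residue characteristic. The choices $u_{ij}=1$ and $u_{ij}=-1$ give the Reflexive Graph Modelling Theorem.

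**Example 1.3 (Traceless symmetric matrices).** Let $d\ge3$ and let the $d$ loops form the only colour class for $\operatorname{Sym}_d(\mathfrak O)$. By Theorem B(3), this colouring is admissible exactly when $q$ is odd. For such $q$, the traceless symmetric matrices have the same ask zeta function as $\operatorname{Sym}_d(\mathfrak O)$. The criteria in [CR, §7] cannot yield this, since they do not depend on the residue characteristic.

### 1.5 Results II: free class-4-nilpotent groups

Let $\mathsf F_{c,d}$ be the group scheme over $\mathbf Z[1/c!]$ which the Baker–Campbell–Hausdorff formula attaches to the free nilpotent Lie algebra of class $c$ on $d$ generators. Writing $\mathrm k$ for the number of conjugacy classes, put
$$\mathsf Z^{\mathrm{cc}}_{c,d}(T)=\sum_{n\ge0}\mathrm k\bigl(\mathsf F_{c,d}(\mathfrak O/\mathfrak P^n)\bigr)T^n.$$
This function was determined for $c=2$ in [L] and for $c=3$ in [CR, §1.6]. Its coefficient of $T$ is known for all $c$ by [OV]. In class 3, the Jacobi relations preserve the relevant ask zeta function. As observed in [CR, §1.6], this fails in class 4. We compute their effect in that case.

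**Theorem E.** *Let $d\ge2$ and $\gcd(q,6)=1$. Put*
$$r=\binom d2,\quad r_3=\frac{d^3-d}3,\quad r_4=\frac{d^4-d^2}4,\qquad U=q^{r_4}T,\quad V=q^{r_3-d}U,\quad X=qU^2.$$
*Then*
$$\begin{aligned}\mathsf Z^{\mathrm{cc}}_{4,d}(T)={}&\frac{\bigl(1+U-(q+1)q^{-d}U\bigr)(1-q^{1-r}V)}{(1-qU)(1-V)(1-qV)}\\&+\frac{(1-q^{-d})(1-q^{1-d})(1+U)\,XQ}{(1-qU)(1-V)(1-qV)(1-X)(1-qXV)(1-q^2XV)},\end{aligned}$$
*where*
$$\begin{aligned}Q={}&1+(q^2-1-q^{3-r})V-(q+q^2)XV\\&+(q-q^3+q^{3-r}+q^{4-r})XV^2+q^3X^2V^2-q^{4-r}X^2V^3.\end{aligned}$$

For $d=2$, the formula becomes
$$\frac{1+(q^3-q^2-q)T+(q^4-q^5-q^6)T^2+q^7T^3}{(1-q^4T)^2(1-q^7T^2)}.$$
This agrees with the computer calculation reported in [CR, §1.6] for almost all primes.

### 1.6 Outline

In §2, we give a criterion for two nested modules of matrices to have the same ask zeta function. In §3, we translate it into combinatorics and prove Theorem A. Section 4 contains the proofs of Theorem B and Corollaries C–D, and determines the complexity of testing admissibility. Theorem E is proved in §5.

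**Notation.** We write $K$ for the field of fractions of $\mathfrak O$ and $\pi$ for a uniformiser. Bars denote reduction modulo $\mathfrak P$. Matrices act on row vectors, the $\mathsf e_i$ are standard basis vectors, and $k^+=\max(k,0)$.

## 2 Orbits and shadows

In this section, $M\subset\mathrm M_{d\times e}(\mathfrak O)$ is any submodule. Counting the pairs $(x,m)$ with $xm=0$ in two ways gives the following identity, which goes back to Linial and Weitz; see [R, Lemma 2.1]:
$$\operatorname{ask}(M_n)=\sum_{x\in(\mathfrak O/\mathfrak P^n)^d}|xM_n|^{-1}.\tag{2.1}$$

**Definition 2.1.** A **shadow** of $M$ is a map $M\to\mathfrak K$ of the form $m\mapsto\overline{xmy^\top}$, where $x\in K^d$ and $y\in K^e$ satisfy $xMy^\top=\mathfrak O$.

The module $xM$ is free. Every linear map $xM\to\mathfrak K$ therefore lifts to a map $xM\to\mathfrak O$, which extends to a linear form on $K^e$. Hence, *the shadows arising from $x$ are precisely the composites of $M\to xM$ with the non-zero linear maps $xM\to\mathfrak K$.*

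A shadow is unchanged if we scale $x$ and $y$ inversely, or if we perturb $x$ by a sufficiently small vector. Every shadow thus arises from some $x\in(\mathfrak O\setminus\{0\})^d$.

**Proposition 2.2.** *For a submodule $M'\subset M$, the following are equivalent.*

- (a) $\mathsf Z_{M'}=\mathsf Z_M$.
- (b) *$xM'=xM$ for all $x\in K^d$.*
- (c) *$\mathsf Z_{\widetilde{M'}+N}=\mathsf Z_{\widetilde M+N}$ for all paddings and all $N$.*
- (d) *No shadow of $M$ vanishes on $M'$.*

*Proof.* Since $xM'_n\subset xM_n$, equation (2.1) shows that (a) holds if and only if $xM'+\pi^n\mathfrak O^e=xM+\pi^n\mathfrak O^e$ for all $x\in\mathfrak O^d$ and all $n$. Submodules of $\mathfrak O^e$ are closed, and (b) is invariant under scaling $x$. So (a) and (b) are equivalent.

For a vector $\tilde x$, the module $\tilde x\widetilde M$ is obtained by inserting zeros into $xM$, where $x$ is the appropriate subvector of $\tilde x$. Also, $\tilde x(\widetilde M+N)=\tilde x\widetilde M+\tilde xN$. Condition (b) therefore passes to the pair $\widetilde{M'}+N\subset\widetilde M+N$, which gives (c). Clearly, (c) implies (a).

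By Nakayama's lemma, $xM'\ne xM$ if and only if some non-zero linear map $xM\to\mathfrak K$ kills $xM'$. Hence, (b) and (d) are equivalent. ∎

**Remark 2.3.** The implication from (b) to (c) is the mechanism behind the orbital subrepresentations of [CR, §3]. The equivalence of (b) and (d) adapts the classical description of transitive and reflexive operator spaces by annihilators of rank one [A]. It is also close to the valuative criterion for reductions of ideals [HS].

## 3 Frames and a proof of Theorem A

Let $M=M_E$. The **support** of a linear map $\phi\colon M\to\mathfrak K$ is $\operatorname{supp}\phi=\{b\in E:\phi(m_b)\ne0\}$.

### 3.1 Bases of orbits

The determinants in the next proof are familiar from signed graphs [Z], and closely related minors are studied in [RV2]. Selecting bases of optimal valuation is a standard construction for valuated matroids [DW].

**Lemma 3.1.** *Let $x\in(\mathfrak O\setminus\{0\})^d$, let $a_i=\nu(x_i)$, and let $F\subset E$. Then $(xm_b)_{b\in F}$ is a basis of $xM$ if and only if $F$ is an $a$-optimal frame.*

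*Proof.* In rectangular type, $xm_{(i,j)}=x_i\mathsf e_j$. Both conditions say that $F$ consists of one cell with least $a_i$ from each non-empty column of $E$.

In graph type, put $f_i=x_i^{-1}\mathsf e_i$ and $\Lambda=\bigoplus_i\mathfrak Of_i$. For $b=\{i,j\}$, we have $xm_b=x_ix_jg_b$, where $g_b=f_j+\varepsilon f_i$ if $i<j$, and $g_b=f_i$ if $i=j$.

We claim that $(g_b)_{b\in F}$ is linearly independent exactly when $F$ is a frame, and that the torsion submodule of $\Lambda/\langle g_b:b\in F\rangle$ then has length $\tau\,o(F)$. We may treat each component of $F$ separately. A component with more edges than vertices is dependent and is not a frame. Any other component has at most one cycle. Removing a leaf together with its edge affects neither independence nor the quotient module. We are thus reduced to a single vertex, a loop, or a cycle of length at least 3. The first two cases are immediate. In the third, the determinant of the $g_b$ is $0$ for even length and $\pm(1+\varepsilon)$ for odd length. This proves the claim.

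The frames of largest size therefore index those bases of the $K$-span $W$ of $xM$ that consist of vectors $xm_b$. For such a frame $F$, the colength of $\langle xm_b:b\in F\rangle$ in $W\cap\Lambda$ is the cost of $F$. All these lattices lie in $xM$. At least one of them equals $xM$, since a finite generating set of a free $\mathfrak O$-module contains a basis. Equality thus holds precisely for the frames of least cost. ∎

### 3.2 Supports of shadows

**Proposition 3.2.**

1. *The support of every shadow of $M$ is critical.*
2. *Every critical set of size at most $q$ is the support of a shadow.*
3. *Every singleton is critical.*

*Proof.* Take $x$ and $a$ as in Lemma 3.1, and let $v_b$ be the image of $xm_b$ in the vector space $xM/\pi xM$. By that lemma, the bases among the $v_b$ are indexed by the $a$-optimal frames. So the $a$-cuts are the complements of the maximal sets $H\subset E$ for which $(v_b)_{b\in H}$ does not span.

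(1) By §2, we may assume that the shadow comes from a non-zero linear form $\phi$ on $xM/\pi xM$. Let $\phi(v_b)\ne0$. Choose $H\supset\{b':\phi(v_{b'})=0\}$ maximal subject to $v_b\notin\langle v_h:h\in H\rangle$. By the exchange lemma, adjoining any further element to $H$ produces a spanning set. Thus, $E\setminus H$ is an $a$-cut that contains $b$ and lies in the support.

(2) Let $S$ be a non-empty union of $a$-cuts. Adding a constant to all $a_i$ does not change the optimal frames, so we may assume that $a_i\ge0$ and take $x_i=\pi^{a_i}$. Let $\Phi$ be the space of linear forms on $xM/\pi xM$ that kill $v_b$ for all $b\notin S$.

Each $b\in S$ lies in a cut contained in $S$. Some form vanishes on the complement of this cut but not at $v_b$. The condition $\phi(v_b)=0$ therefore defines a hyperplane of $\Phi$. At most $q$ linear hyperplanes cannot cover $\Phi$, and a form outside all of them gives a shadow with support $S$.

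(3) Let $b=(i,j)$, or $b=\{i,j\}$ with $i\le j$. The shadow defined by $x=\mathsf e_i$ and $y=\mathsf e_j$ has support $\{b\}$. Now apply (1). ∎

### 3.3 Proof of Theorem A

Define $\ell_c\colon M\to\mathfrak O$ by $\ell_c(\sum t_bm_b)=\sum_{b\in A_c}u_{cb}t_b$. For $\lambda\in\mathfrak K^{\mathcal C}$, put $\phi_\lambda=\sum_c\lambda_c\bar\ell_c$. If $C=\{c:\lambda_c\ne0\}$, then
$$\operatorname{once}(C)\subset\operatorname{supp}\phi_\lambda\subset\operatorname{all}(C).\tag{3.1}$$

(1) Let $\mathcal A$ be admissible. Suppose that $\phi_\lambda=0$ for some $\lambda\ne0$. Then $\operatorname{once}(C)=\varnothing$, so every singleton in the non-empty set $\operatorname{all}(C)$ is attainable. By Proposition 3.2(3), this contradicts admissibility.

The $\bar\ell_c$ are therefore linearly independent, and $(\ell_c)_c\colon M\to\mathfrak O^{\mathcal C}$ is surjective with kernel $M'$. Consequently, every linear map $M\to\mathfrak K$ that kills $M'$ is of the form $\phi_\lambda$. Its support is attainable by (3.1), so it is not a shadow by Proposition 3.2(1). The assertion follows from Proposition 2.2.

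(2) Let $S$ be critical with $\operatorname{once}(C)\subset S\subset\operatorname{all}(C)$. By Proposition 3.2(2), $S$ is the support of a shadow $\phi$. Since $q\ge3$, each element of $\mathfrak K$ is a sum of exactly $k$ non-zero elements for every $k\ge2$. Moreover, $\phi(m_b)\ne0$ for $b\in\operatorname{once}(C)$. We can thus choose units such that
$$\sum_{c\in C,\ b\in A_c}\bar u_{cb}=\phi(m_b)\qquad\text{for all }b\in\operatorname{all}(C).$$
Choose the remaining units arbitrarily. Then $\phi=\sum_{c\in C}\bar\ell_c$ vanishes on $M_E(\mathcal A,u)$, and Proposition 2.2 shows that the zeta functions differ. ∎

**Example 3.3 (The Jacobi identity).** Let $\varepsilon=-1$. Suppose that every colour class is a perfect matching in a subgraph $K_{3,3}$ whose other six edges are blank. Consider a shadow defined by $(x,y)$. The $3\times3$ matrix $[x_iy_j-x_jy_i]$ belonging to such a subgraph has entries in $\mathfrak O$ and rank at most 2. The support of its reduction is therefore not a perfect matching. By Proposition 3.2, applied over a large unramified extension, the colouring is admissible. The Jacobi relations in [CR, §4.2] have this form. This replaces the Gröbner basis computation used there to determine $\mathsf Z^{\mathrm{cc}}_{3,d}$.

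## 4 Critical sets

### 4.1 Proof of Theorem B

Unramified extensions do not change the critical sets. We may therefore assume that $q\ge\max(|E|,2d+1)$. By Proposition 3.2, the critical sets are then exactly the supports of shadows.

**Rectangular matrices.** Consider a shadow defined by $(x,y)$, with support $S$. Then $x_iy_j\in\mathfrak O$ for $(i,j)\in E$, and $x_iy_j$ is a unit exactly when $(i,j)\in S$. The identity $\prod_hx_{i_h}y_{j_h}=\prod_hx_{i_h}y_{j_{h+1}}$, with indices taken cyclically, shows that $S$ is cycle-closed.

Conversely, let $S\neq\varnothing$ be cycle-closed. Form a directed graph $D(S)$ on the disjoint union of the rows and columns. It has an arc $i\to j$ for each $(i,j)\in E$ and an arc $j\to i$ for each $(i,j)\in S$. Cycle-closedness says that the arc $i\to j$ lies on a directed cycle exactly when $(i,j)\in S$.

Let $h(v)$ be the number of vertices reachable from $v$, including $v$. For $(i,j)\in E$, we have $h(i)\ge h(j)$, with equality if and only if $(i,j)\in S$. Hence, $x_i=\pi^{h(i)}$ and $y_j=\pi^{-h(j)}$ define a shadow $\phi$ with
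$$\phi(m_b)=1\quad(b\in S),\qquad\phi(m_b)=0\quad(b\notin S).\tag{4.1}$$
This construction works for every $q$. For a full grid, the case $k=2$ of the definition shows that cycle-closed sets are subgrids, and the converse is clear.

**Alternating matrices.** The numbers $xm_by^\top$ are the coordinates of $x\wedge y$. Given a shadow, replace $(x,y)$ by a basis of $(Kx+Ky)\cap\mathfrak O^d$. This multiplies $x\wedge y$ by a unit and makes $x$ and $y$ integral.

Let $W=\{i:(\bar x_i,\bar y_i)\ne0\}$, and put $z_i=\bar y_i/\bar x_i\in\mathfrak K\cup\{\infty\}$ for $i\in W$. The support consists of the edges $\{i,j\}\subset W$ with $z_i\ne z_j$. It is thus complete multipartite. Every non-empty complete multipartite graph with at most $q+1$ parts arises in this way.

**Symmetric matrices.** The numbers $xm_by^\top$ are the coefficients of the polynomial $(\sum x_i\theta_i)(\sum y_i\theta_i)$ in variables $\theta_i$. By Gauss's lemma, we may scale $x$ and $y$ to be primitive integral vectors. Conversely, any two such vectors define a shadow.

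Define $W$ and $z_i$ as above. The support involves only vertices in $W$. Within $W$, the loop at $i$ is absent if and only if $z_i\in\{0,\infty\}$. An edge $\{i,j\}$ with $i\ne j$ is absent if and only if $z_i=-z_j$, where $-\infty=\infty$.

The fibres of $0$ and $\infty$ give the two deleted cliques with loops. For odd $q$, each other pair $\{z,-z\}$ gives a deleted complete bipartite graph. For even $q$, each other fibre gives a deleted loopless clique. Since $q\ge2d+1$, all the listed sets occur. ∎

**Remark 4.1.** Give all edges for $\operatorname{Alt}_d(\mathfrak O)$ the same colour. This colouring is not admissible. However, if $q\le d-2$, then the proof above shows that no shadow has full support. By Proposition 2.2, the ask zeta function is then preserved for all $u$.

### 4.2 Proofs of Corollaries C and D

*Proof of Corollary C.* Admissibility implies equality of the zeta functions by Theorem A.

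(1) If a critical set $S$ is a union of colour classes, then the shadow (4.1) vanishes on $M_E(\mathcal A,\mathbf 1)$. Apply Proposition 2.2.

(2) An attainable set for $\hat{\mathcal A}$ lies in the top right block, so it has no loops or triangles. If it is critical, then it is complete bipartite by Theorem B(2)–(3), and hence a subgrid of that block. Admissibility of $\mathcal A$ thus implies that of $\hat{\mathcal A}$.

Conversely, suppose that a non-empty subgrid $I\times J$ is a union of colour classes. The indicator vectors of $I$ and $d+J$ define a shadow satisfying (4.1) for this subgrid. It vanishes on $M_E(\hat{\mathcal A},\mathbf 1)$, so the zeta functions differ. ∎

*Proof of Corollary D.* Let $\delta$ be the asserted minimum. Call $i+j$ the *level* of $(i,j)$ or $\{i,j\}$. Exactly $\delta$ levels occur. Order the elements of each level, and let $\mathcal A$ consist of all pairs of consecutive elements. Then $M_E(\mathcal A,u)$ has rank $\delta$. A non-empty set of edges of a path has at least two vertices of degree one. Hence, no attainable set meets a level in exactly one element.

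On the other hand, each critical set has a unique element of least level. For a subgrid $I\times J$, it is $(\min I,\min J)$. For a complete multipartite graph, it joins the least vertex to the least vertex in a different part. For a product of two linear forms, it is the product of their first variables. So $\mathcal A$ is admissible.

For the lower bound, we use the dimension argument familiar from transitive spaces [A]. Over an algebraic closure of $\mathfrak K$, the vectors $(xm_by^\top)_{b\in E}$ form a closed cone of dimension $\delta$. Indeed, they form the cone over a Segre variety, over the Grassmannian of planes, or over the variety of products of two linear forms.

If $M_E(\mathcal A,u)$ has rank less than $\delta$, then the linear forms given by a basis of this module vanish simultaneously at a non-zero point of the cone. Lift the corresponding $x$ and $y$ to a finite unramified extension of $\mathfrak O$. We obtain a shadow that vanishes on $M_E(\mathcal A,u)$ over this extension. By Proposition 2.2 and Theorem A(1), $\mathcal A$ is not admissible. ∎

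### 4.3 Testing admissibility

**Proposition 4.2.** *Admissibility of partial colourings can be decided in polynomial time in rectangular type. For the modules $\operatorname{Alt}_d(\mathfrak O)$, it is coNP-complete.*

*Proof.* In rectangular type, start with a single cell $S=\{b\}$. Repeatedly add all colour classes that meet $S$, and all cells whose arcs lie on directed cycles of $D(S)$. This computes the smallest cycle-closed set that contains $b$ and every colour class it meets. The colouring is admissible if and only if the resulting set contains a blank cell for every $b$.

For $\operatorname{Alt}_d(\mathfrak O)$, Theorem B(2) shows that a non-empty set $S$ is critical if and only if

$(*)$ no three vertices, each incident with $S$, span exactly one edge of $S$.

A set of colours therefore certifies non-admissibility. For hardness, take a formula in conjunctive normal form with three literals per clause. As colours, use a symbol $\top$, the literals, the clauses, and the unordered pairs of literals of different variables. Form the following disjoint *blocks* of vertices:

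- for each clause $\gamma=\ell_1\vee\ell_2\vee\ell_3$, two triangles, with edge colours $\ell_1,\ell_2,\gamma$ and $\gamma,\ell_3,\top$;
- for each colour $c\ne\top$, two blocks, each consisting of one edge of colour $c$;
- for each variable $p$, a single vertex $s_p$.

Edges between different blocks receive the colour $\top$. For each literal $\ell$, add a vertex $v_\ell$ and join it in colour $\ell$ to all block vertices, except that the edges $v_ps_p$ are blank. The edges $v_pv_{\neg p}$ are also blank. Every other edge $v_\ell v_{\ell'}$ has colour $\{\ell,\ell'\}$.

Suppose that the union $S$ of a non-empty set $C$ of colours satisfies $(*)$. The blocks of the second kind force $\top\in C$, so all block vertices are incident with $S$. The triangles then force $C$ to contain a literal from each clause. The triple $v_p,v_{\neg p},s_p$ prevents $C$ from containing both $p$ and $\neg p$. Hence, the formula is satisfiable.

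Conversely, take a satisfying assignment. Let $C$ consist of $\top$, the true literals, the pairs of true literals, and the clauses in which $\ell_1$ or $\ell_2$ is true. Among vertices incident with the resulting set $S$, non-edges occur only within blocks and in the pairs $v_ps_p$. No triangular block has exactly one edge in $S$. So $(*)$ holds. ∎

## 5 Free class-4-nilpotent groups

Let $L=L_1\oplus\dots\oplus L_4$ be the free nilpotent Lie $\mathfrak O$-algebra of class 4 on $\mathsf e_1,\dots,\mathsf e_d$. By Witt's formula [Re], its components are free of ranks $d,r,r_3,r_4$. Put $z=[\mathsf e_1,\mathsf e_2]$ and $R=\mathfrak O/\mathfrak P^n$, and write $L(R)=L\otimes R$.

Assume that $\gcd(q,6)=1$. By the Lazard correspondence [K], two elements of $\mathsf F_{4,d}(R)$ commute if and only if their Lie bracket vanishes. Therefore,
$$\mathrm k(\mathsf F_{4,d}(R))=\frac{\#\{(x,y)\in L(R)^2:[x,y]=0\}}{|L(R)|}.\tag{5.1}$$

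### 5.1 Brackets in degrees 3 and 4

**Lemma 5.1.**

1. *The map $L_2(R)^2\to L_3(R)$, $(s,t)\mapsto[\mathsf e_1,s]-[\mathsf e_2,t]$, is split injective.*
2. *Let $\beta\colon\bigwedge^2L_2(R)\to L_4(R)$ be induced by the bracket. The solutions of $[\mathsf e_1,s]-[\mathsf e_2,t]+\beta(\omega)=0$ with $s,t\in L_3(R)$ are exactly the triples*
$$(s,t,\omega)=([\mathsf e_2,w],\,[\mathsf e_1,w],\,-z\wedge w),\qquad w\in L_2(R).$$

*Proof.* These triples are solutions by the Jacobi identity. We thus have complexes of free $\mathfrak O$-modules
$$0\to L_2^2\to L_3,\qquad 0\to L_2\to L_3^2\oplus{\textstyle\bigwedge^2}L_2\to L_4.$$
A map between free modules of finite rank that is injective modulo $\mathfrak P$ is split injective. Applying this to the first map of each complex, and then to the map induced on the cokernel in the second, we see that it suffices to prove exactness over $\mathfrak K$. We now work over this field.

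We use the Magnus map for free metabelian Lie algebras. Embed each $L_k$ in the tensor algebra of $L_1$, and let $B=\mathfrak K[\theta_1,\dots,\theta_d]$. Define
$$\mu(\mathsf e_{i_1}\cdots\mathsf e_{i_k})=\theta_{i_1}\cdots\theta_{i_{k-1}}\otimes\mathsf e_{i_k}\in B\otimes L_1,\qquad\partial(f\otimes\mathsf e_i)=f\theta_i.$$
Then $\mu(vw)=\partial\mu(v)\cdot\mu(w)$, and $\partial\mu$ kills commutators. Hence, $\mu([L_2,L_2])=0$, and $\mu([\mathsf e_i,s])=\theta_i\mu(s)$ for $s\in L_2\oplus L_3$.

The Koszul relations $\mu([\mathsf e_i,\mathsf e_j])$ generate the $B$-module $\operatorname{Ker}\partial$. For $k=2,3$, the map $\mu$ thus sends $L_k$ onto the part of $\operatorname{Ker}\partial$ of total degree $k$. These parts have dimensions
$$d^2-\binom{d+1}2=r\qquad\text{and}\qquad d\binom{d+1}2-\binom{d+2}3=r_3.$$
So $\mu$ is injective on $L_2$ and on $L_3$.

Let $s,t\in L_k$, where $k\in\{2,3\}$, satisfy $[\mathsf e_1,s]-[\mathsf e_2,t]\in[L_2,L_2]$. Then $\theta_1\mu(s)=\theta_2\mu(t)$. It follows that $\mu(s)=\theta_2v$ and $\mu(t)=\theta_1v$ for some $v\in\operatorname{Ker}\partial$ of degree $k-1$.

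If $k=2$, then $v=0$. This proves exactness of the first complex, and exactness of the second at $L_2$. If $k=3$, then $v=\mu(w)$ with $w\in L_2$, whence $s=[\mathsf e_2,w]$ and $t=[\mathsf e_1,w]$. The equation in (2) becomes $\beta(\omega+z\wedge w)=0$. Finally, $\beta$ is injective, being the antisymmetrisation map $\bigwedge^2L_2\to L_2\otimes L_2\subset L_1^{\otimes4}$. ∎

### 5.2 Commuting pairs

For $0\le l\le k$, let $p(k,l)$ be the normalised Haar measure of
$$\bigl\{(\xi,\eta)\in L_2^2:\ \xi\wedge\eta\in\pi^l\,z\wedge L_2+\pi^k{\textstyle\bigwedge^2}L_2\bigr\}.$$
Put $g=(1-q^{-d})(1-q^{1-d})$. For $i,j\ge1$, define
$$\gamma_{00}=1,\qquad\gamma_{0j}=(1+q^{-1})(1-q^{-d}),\qquad\gamma_{i0}=g,\qquad\gamma_{ij}=(1+q^{-1})g.$$

**Proposition 5.2.** *We have*
$$\mathrm k(\mathsf F_{4,d}(R))=q^{nr_4}\sum_{\substack{i,j,k\ge0\\2i+j+k=n}}\gamma_{ij}\,q^{\,i+j+k(r+r_3-d)}\,p\bigl(k,(k-i)^+\bigr).$$

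*Proof.* Decompose $x=\sum x_h$ and $y=\sum y_h$ by degree. The set of commuting pairs is invariant under $\mathrm{GL}_d(R)$, acting by automorphisms, and under $\mathrm{GL}_2(R)$, acting on pairs. To count the pairs with given $(x_1,y_1)$, we may thus assume that
$$(x_1,y_1)=(\pi^a\mathsf e_1,\pi^b\mathsf e_2),\qquad0\le a\le b\le n.$$

*Degree 2.* The condition $[x_1,y_1]=0$ means that $a+b\ge n$. Such pairs $(a,b)$ correspond to the triples in the sum via $i=n-b$, $j=b-a$, and $k=a+b-n$.

We count the maps $R^2\to R^d$ with these elementary divisors. Their images are isomorphic to $A=\mathfrak O/\mathfrak P^{i+j}\oplus\mathfrak O/\mathfrak P^i$. If $A$ needs $f$ generators, then there are $|A|^m\prod_{h=0}^{f-1}(1-q^{h-m})$ surjections $R^m\to A$. By duality, there are equally many injections $A\to R^m$. The order of $\operatorname{Aut}(A)$ is $q^{4i+j}$ times
$$1,\qquad 1-q^{-1},\qquad(1-q^{-1})(1-q^{-2}),\qquad(1-q^{-1})^2$$
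in the four cases defining $\gamma_{ij}$, respectively. Composing surjections from $R^2$ with injections into $R^d$, and dividing by $|\operatorname{Aut}(A)|$, gives $\gamma_{ij}q^{2di+(d+1)j}$ pairs $(x_1,y_1)$.

*Degree 3.* The equation is $[\mathsf e_1,\pi^ay_2]-[\mathsf e_2,\pi^bx_2]=0$. By Lemma 5.1(1), it is equivalent to $\pi^bx_2=\pi^ay_2=0$. There are $q^{(n+k)r}$ solutions. They are parametrised, with fibres of equal measure, by $(x_2,y_2)=(\pi^{n-b}\xi,\pi^{n-a}\eta)$ for $\xi,\eta\in L_2$.

*Degree 4.* The equation is $[\mathsf e_1,\pi^ay_3]-[\mathsf e_2,\pi^bx_3]+[x_2,y_2]=0$. By Lemma 5.1(2), it holds exactly when
$$\pi^ay_3=[\mathsf e_2,w],\qquad\pi^bx_3=[\mathsf e_1,w],\qquad x_2\wedge y_2=-z\wedge w$$
for some $w\in L_2(R)$. The map $w\mapsto[\mathsf e_1,w]$ is split injective, so $w$ is unique and lies in $\pi^bL_2(R)$. Conversely, for each $w\in\pi^bL_2(R)$, the first two equations have $q^{(n+k)r_3}$ solutions $(x_3,y_3)$.

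The third equation has $q^{n-b}=q^i$ solutions $w\in\pi^bL_2(R)$ if $x_2\wedge y_2\in\pi^bz\wedge L_2(R)$, and none otherwise. Since $x_2\wedge y_2=\pi^{n-k}\xi\wedge\eta$, this condition holds for a proportion $p(k,(k-i)^+)$ of the pairs found in degree 3.

Finally, $x_4$ and $y_4$ are arbitrary. Multiplying these counts and using (5.1) gives the formula. ∎

### 5.3 Proof of Theorem E

Put $Y=q^rV$ and $G_i=\sum_{k\ge0}p(k,(k-i)^+)Y^k$. Proposition 5.2 gives $\mathsf Z^{\mathrm{cc}}_{4,d}=\sum_{i,j}\gamma_{ij}X^i(qU)^jG_i$. Summing over $j$, we obtain
$$\mathsf Z^{\mathrm{cc}}_{4,d}=\frac{1+U-(q+1)q^{-d}U}{1-qU}\,G_0+\frac{g(1+U)}{1-qU}\sum_{i\ge1}X^iG_i.$$
It remains to prove that
$$\begin{aligned}G_0&=\frac{1-q^{1-r}V}{(1-V)(1-qV)},\\ \sum_{i\ge1}X^iG_i&=\frac{XQ}{(1-X)(1-V)(1-qV)(1-qXV)(1-q^2XV)}.\end{aligned}\tag{5.2}$$

If $d=2$, then $r=1$, all $p(k,l)$ equal $1$, and $Q=(1-V)(1-qXV)(1-q^2XV)$. So (5.2) holds. Now let $d\ge3$.

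**Fixing one vector.** Choose a decomposition $L_2=\mathfrak Oz\oplus W$. Outside a null set, we can write $\xi=\xi_0z+\pi^tw_1$ with $w_1\in W$ primitive and $s=\nu(\xi_0)$ finite. Write $\eta=\eta_0z+\eta_1w_1+\eta'$, where $\eta'$ lies in a complement of $\mathfrak Ow_1$ in $W$. This complement has rank $r-2$, and
$$\xi\wedge\eta=(\xi_0\eta_1-\pi^t\eta_0)\,z\wedge w_1+\xi_0\,z\wedge\eta'+\pi^tw_1\wedge\eta'.$$
Integrating over $\eta$ gives
$$p(k,l)=\int_{L_2}q^{-(l-\min(s,t))^+-(r-2)\max(k-t,\,l-s,\,0)}\,d\xi.\tag{5.3}$$

**The case $l=0$.** For $i\ge-1$, put $\rho_i=\int_{L_2}q^{-(r-2)(i-t)^+}d\xi$. Then $\rho_{-1}=\rho_0=1$, and $\rho_i=p(i,0)$ for $i\ge0$. Separating $t=0$ from $t>0$ yields
$$\rho_i=(1-q^{1-r})q^{(2-r)i}+q^{1-r}\rho_{i-1}\qquad(i\ge1).$$
Therefore,
$$P:=\sum_{i\ge0}\rho_i(XY)^i=\frac{1-q^{3-r}XV}{(1-qXV)(1-q^2XV)}.$$

**The case $l\ge1$.** Let $k=l+i$. The vectors $\xi\in\pi L_2$ contribute $q^{-r}p(k-1,l-1)$ to (5.3). For the remaining $\xi$, we have $\min(s,t)=0$, and the integrand is $q^{(1-r)l}q^{-(r-2)(i-t)^+}$. Hence,
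$$p(l+i,l)=q^{-r}p(l-1+i,l-1)+q^{(1-r)l}(\rho_i-q^{-r}\rho_{i-1}).$$
Multiplying by $Y^l$ and summing, we find that
$$G_i=\sum_{k=0}^{i-1}\rho_kY^k+Y^i\,\frac{\rho_i-q^{1-r}V\rho_{i-1}}{(1-V)(1-qV)}.$$
For $i=0$, this is the first identity in (5.2). Summing over $i\ge1$ gives
$$\sum_{i\ge1}X^iG_i=\frac{XP}{1-X}+\frac{(1-qXV^2)P-1}{(1-V)(1-qV)}.$$
Over the denominator in (5.2), the numerator of this expression is $X$ times
$$(1-q^{3-r}XV)(1-V)(1-qV)+(1-X)V\bigl(q+q^2-q^{3-r}-qV-q^3XV+q^{4-r}XV^2\bigr).$$
This expands to $Q$, which completes the proof. ∎

## References

[A] E. A. Azoff, *On finite rank operators and preannihilators*, Mem. Amer. Math. Soc. 64 (1986), no. 357.

[CR] A. Carnevale and T. Rossmann, *Linear relations with disjoint supports and average sizes of kernels*, J. Lond. Math. Soc. (2) 106 (2022). arXiv:2009.00937.

[DW] A. W. M. Dress and W. Wenzel, *Valuated matroids*, Adv. Math. 93 (1992), 214–250.

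[HS] C. Huneke and I. Swanson, *Integral closure of ideals, rings, and modules*, Cambridge University Press, 2006.

[K] E. I. Khukhro, *p-automorphisms of finite p-groups*, Cambridge University Press, 1998.

[L] P. M. Lins de Araujo, *Bivariate representation and conjugacy class zeta functions associated to unipotent group schemes, II: groups of type F, G, and H*, Internat. J. Algebra Comput. 30 (2020), 931–975.

[OV] E. A. O'Brien and C. Voll, *Enumerating classes and characters of p-groups*, Trans. Amer. Math. Soc. 367 (2015). arXiv:1203.3050.

[Re] C. Reutenauer, *Free Lie algebras*, Oxford University Press, 1993.

[R] T. Rossmann, *The average size of the kernel of a matrix and orbits of linear groups*, Proc. Lond. Math. Soc. (3) 117 (2018), 574–616.

[RV1] T. Rossmann and C. Voll, *Groups, graphs, and hypergraphs: average sizes of kernels of generic matrices with support constraints*, Mem. Amer. Math. Soc. 294 (2024), no. 1465.

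[RV2] T. Rossmann and C. Voll, *Ask zeta functions of joins of graphs*, arXiv:2505.10263 (2025).

[Z] T. Zaslavsky, *Signed graphs*, Discrete Appl. Math. 4 (1982), 47–74.
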